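# Exact momentum distribution of a thermal Tonks–Girardeau gas in an arbitrary confinement, and the Lévy law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The momentum profile of thermal hard-core bosons has been fitted by Lévy distributions, and Lévy scaling was conjectured to be generic. We replace the fit by an exact formula. For any confinement and temperature, on a lattice or in the continuum, the one-body density matrix is a sum of principal minors labelled by bosonic Matsubara frequencies. The zero-frequency term alone has an explicit relative error that decreases exponentially with distance. On the lattice we deduce an optimal bound: no potential makes the coherence length exceed that of the flat half-filled chain. This rules out Lévy exponents $\alpha<1$ in every confinement, and a lower bound rules out $\alpha>1$ in boxes and wide traps. In a harmonic trap $\alpha=1$ fails too, and we give the law that holds instead.

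## I. Introduction

Cold atoms have turned the one-dimensional gas of impenetrable bosons, the Tonks–Girardeau (TG) gas [1], into a laboratory system [2,3]. Its thermodynamics is that of free fermions. Its momentum distribution (MD) is not, because the Bose–Fermi mapping is nonlocal.

The thermal density matrix is given by determinants [4,5] that can be evaluated numerically in any trap [6,7]. Their analysis is difficult because the underlying function, $\tanh(\beta E/2)$, changes sign at the Fermi level. Exact asymptotics have been obtained for translation-invariant systems [8–11]. In smooth traps there is a low-temperature Luttinger-liquid approximation [12]. In disordered potentials there are upper bounds that rely on localization [13,14]. The complex-rotation method [15,16] gives upper bounds for any potential, but does not identify the optimal decay rate.

Ponomarev, Denisov and Hänggi [17] observed that computed and measured thermal profiles are well fitted by symmetric Lévy distributions. They proposed the exponent $\alpha$ as a calibration of TG states and conjectured that Lévy scaling is generic.

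Which law does the MD actually follow? Here we answer this question by removing the sign problem from the determinant. We obtain an exact expansion, Eq. (5), whose leading term is positive and has a controlled error, Eq. (7). It requires neither translation invariance, nor a smooth potential, nor a low temperature. It also yields the optimal decay rate over all lattice potentials, Eqs. (11) and (12). To our knowledge these results are new.

Section II defines the model and Sec. III presents the expansion. Section IV gives the optimal bound and its consequences for $\alpha$. Section V treats the harmonic trap on a lattice and Sec. VI the continuum. Section VII concludes. The proofs are in Appendixes A–E.

## II. Tonks–Girardeau gas in an arbitrary lattice potential

We set $\hbar=k_B=1$ and $\beta=1/T$, and measure lengths in lattice spacings. Hard-core bosons on an open chain of $L$ sites are described by

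$$H-\mu\hat N=-J\sum_l(b_l^\dagger b_{l+1}+{\rm h.c.})+\sum_l u_l\,b_l^\dagger b_l ,\tag{1}$$

where $J>0$ and $u_l=v_l-\mu$ is any real sequence. The corresponding single-particle matrix $h$ has eigenvalues $E_k$ and real orthonormal eigenvectors $\psi_k$. The ensemble is grand canonical unless stated otherwise, and $N=\langle\hat N\rangle$.

With $\rho(x,y)=\langle b_x^\dagger b_y\rangle$, the MD is $|w(p)|^2\tilde n(p)$, where $w$ is the Wannier envelope and

$$\tilde n(p)=N\Big[1+2\sum_{r\ge1}g(r)\cos pr\Big],\qquad g(r)=\frac1N\sum_x\rho(x,x+r).\tag{2}$$

The envelope is a single-particle factor, so the many-body information is in the characteristic function $g$. A Lévy law folded into the Brillouin zone has

$$g(r)=\exp(-Cr^\alpha),\qquad 0<\alpha\le2 .\tag{3}$$

This is the form in which we test Lévy scaling.

Throughout, $x<y$, $r=y-x$ and $I=\{x,\dots,y\}$. We write $[X]_{S,S'}$ for the submatrix of $X$ with rows $S$ and columns $S'$, and $[X]_S=[X]_{S,S}$. Our starting point is the formula of Lieb, Schultz and Mattis [4],

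$$\rho(x,y)=\frac{(-1)^r}{2}\det[t(h)]_{I\setminus y,\,I\setminus x},\qquad t(E)=\tanh\frac{\beta E}{2}.\tag{4}$$

## III. Matsubara expansion of the density matrix

Let $\omega_m=2\pi mT$ and $\varphi_m(E)=t(E)/(E-i\omega_m)$. Our first main result is that, for every potential and every $T>0$,

$$\boxed{\ \rho(x,y)=T\,J^{r}\sum_{m\in\mathbb Z}\det[\varphi_m(h)]_I\ }\tag{5}$$

(Appendix A). The off-diagonal minor (4) has become a sum of principal minors. The function $\varphi\equiv\varphi_0=t(E)/E$ is strictly positive, so $\Phi_I\equiv[\varphi(h)]_I$ is positive definite.

The expansion has a probabilistic form. For a set $K$ of $r+1$ levels put $P_I(K)=\big(\det[\psi_k(l)]_{l\in I,k\in K}\big)^2$. These weights sum to one, and

$$\rho(x,y)=J^r\sum_K P_I(K)\,W_K\prod_{k\in K}\varphi(E_k),\qquad W_K=T\sum_m\prod_{k\in K}\frac{E_k}{E_k-i\omega_m}.\tag{6}$$

Let $X_k$ be independent exponential variables of unit mean. Then $W_K$ is the Fourier series for the probability density, at zero, of $\sum_{k\in K}X_k/E_k$ taken modulo $\beta$. Every term in (6) is therefore nonnegative. Vanishing $E_k$ are covered by continuity.

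A long sum spreads uniformly over the circle, so $W_K\to T$ and only $m=0$ survives. To quantify this, define

$$M^2=2J^2+\frac1{r+1}\sum_{l\in I}u_l^2,\qquad q=\Big(1+\frac{4\pi^2T^2}{M^2}\Big)^{-1/2}<1.$$

Then

$$\left|\frac{\rho(x,y)}{TJ^r\det\Phi_I}-1\right|\le\varepsilon_r\equiv2\sum_{m\ge1}\Big(1+\frac{\omega_m^2}{M^2}\Big)^{-\frac{r+1}2}\le\frac{\beta M}{2}\,q^{\,r-1}.\tag{7}$$

The error is *relative*, although $\rho$ is itself exponentially small. It does not depend on $L$ or on the potential outside $I$. For the half-filled box at $T=J/2$, one of the cases fitted in Ref. [17], $\varepsilon_r<1\%$ for all $r\ge5$. In a uniform chain, $\Phi_I$ is a Toeplitz matrix with a positive symbol, and Szegő's theorem returns the known exponential asymptotics [8].

Equation (7) also controls the MD. Replace any collection of elements $\rho(x,y)$ with $\varepsilon_r\le\varepsilon<1$ by their zero-frequency terms. Since $\rho\ge0$, the profile $\tilde n(p)$ changes by at most $\varepsilon\,\tilde n(0)/(1-\varepsilon)$ at every $p$. No parameter is fitted.

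We also have the lower bound

$$\rho(x,y)\ge(1-\varepsilon_r)\,TJ^r\varphi(M)^{r+1}\qquad(\varepsilon_r<1).\tag{8}$$

These results carry over to a fixed particle number. Suppose that $N$ is an integer, and let $\sigma^2$ be the grand-canonical variance of $\hat N$. For large $\sigma$ and $r\le\sigma$, the canonical density matrix satisfies

$$\rho_N(x,y)=\rho(x,y)\left[1+O\!\left(\frac{r^2}{\sigma^2}+\frac1\sigma\right)\right]\tag{9}$$

with an absolute constant (Appendix B).

## IV. Optimal coherence length and the Lévy exponent

Define

$$\kappa(u)=-\int_{-\pi}^{\pi}\frac{dp}{2\pi}\ln\big[J\varphi(u-2J\cos p)\big],\qquad \frac1{\xi_*}\equiv\kappa(0)=\int_{-\pi}^{\pi}\frac{dp}{2\pi}\ln\coth\big(\beta J|\cos p|\big).\tag{10}$$

The length $\xi_*$ is the coherence length of the flat half-filled chain. It behaves as $4J/\pi T$ at low temperature and as $1/\ln(2T/J)$ at high temperature.

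Our second main result is that no potential can exceed it. Put $c=\tfrac12\beta J e^{1/\xi_*}$, which lies between $1$ and $1+\beta J$. For all potentials, all $\mu$ and all $L$,

$$\rho(x,y)\le4c^4\,e^{-r/\xi_*},\tag{11}$$

$$g(r)\le20\,c^4e^{2c}\,(r+1)^2\,e^{-r/\xi_*}\tag{12}$$

(Appendix C). The flat half-filled chain attains the rate, so it is optimal at every temperature. The inequality behind (11) is a thermal counterpart of the Deift–Simon bound on the density of states [18].

The bound (12) is normalized per particle and holds however dilute the gas is. Hence $\tilde n(p)/N$ is bounded, uniformly over all confinements, in every strip $|{\rm Im}\,p|\le{\rm const}<1/\xi_*$. The same holds for any average over tubes at a common temperature.

Now fix $\beta J$ and consider any sequence of systems for which $g(r)$ converges.

* By (12), the limit cannot be a Lévy law with $\alpha<1$, whatever the confinement.
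* Suppose $|u_l|$ stays bounded on an interval whose length grows in proportion to $N$. This covers a box at fixed filling and a trap at fixed scaled density. By (7) and (8), the limit then decays at most exponentially, which excludes every $\alpha>1$.

In these systems only $\alpha=1$ is left.

## V. Harmonic trap on a lattice

Take $v_l=\nu l^2$ on the infinite chain, the main setting of Ref. [17], and put $R=(J/\nu)^{1/2}$. At fixed $T$ and $\mu$, both $N$ and $\sigma^2$ are of order $R$. In the wide trap, the central filling exceeds one half when $\mu>0$.

Let $u_*=\max(0,-\mu)$. Define $B(u)=\sum_{j\ge1}j\,f_j(u)^2$, where $f_j(u)$ are the Fourier coefficients of $\ln\varphi(u-2J\cos p)$. As $r\to\infty$ with $r^2/R\to0$, in either ensemble,

$$g(r)=\frac{TR}{JN}\,e^{B(u_*)-(r+1)\kappa(u_*)}\,\Gamma_r\,[1+o(1)],\tag{13}$$

where

$$\Gamma_r=\begin{cases}\big[\pi/(J\kappa'(u_*)\,r)\big]^{1/2},&\mu<0,\\[2pt] 2\,\Gamma(5/4)\big[2/(J^2\kappa''(0)\,r)\big]^{1/4},&\mu=0,\\[2pt] \big[2\pi/(J\mu\,\kappa''(0)\,r)\big]^{1/2},&\mu>0 .\end{cases}\tag{14}$$

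The derivatives appearing here are strictly positive (Appendix D).

The power-law prefactor excludes $\alpha=1$. Thus the large-$N$ MD of the trapped gas is not a Lévy law at any temperature or scaled density. As $p$ approaches $i\kappa(u_*)$ along the imaginary axis, $\tilde n$ diverges with exponent $1/2$, or $3/4$ if $\mu=0$. A Lorentzian would have a simple pole there.

For $\mu\ge0$ the trap attains the optimal rate of Sec. IV. The decay length then equals $\xi_*$ and depends only on $T/J$, not on $N$ or $\nu$. It is strictly monotonic in $T$, so it provides a calibration of the kind sought in Ref. [17].

## VI. Gas in a box or trap without a lattice

Let $h=-\partial_x^2+V(x)-\mu$ on $(0,L)$, with hard walls and any bounded $V$. We set twice the mass to one. Since $L$ is arbitrary, this includes a harmonic trap with distant walls.

Now $I=[x,y]\subset(0,L)$. Choose $a$ such that $A=h+a>0$. Let $P$ project onto the orthogonal complement of

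$$\{A^{1/2}f:\ f\in H_0^1(0,L),\ f=0\text{ on }I\}.$$

Write $\det_PX$ for the Fredholm determinant of $PXP$ on the range of $P$, and $A^{-1}(x,y)$ for the kernel of $A^{-1}$. The analogue of (5) is

$$\rho(x,y)=T\,A^{-1}(x,y)\sum_{m\in\mathbb Z}{\det}_P\big[A\varphi_m(h)\big].\tag{15}$$

For any integer $d\ge2$, the term $m=0$ is positive and has relative error at most

$$2\sum_{m\ge1}\Big(1+\frac{\omega_m^2}{M^2}\Big)^{-d/2},\qquad M=\sup_I|V-\mu|+\frac{23\,d^2}{r^2}\tag{16}$$

(Appendix E). Taking $d$ proportional to $r$ gives exponential accuracy, uniformly in $L$ and in the potential outside $I$.

## VII. Conclusions

The thermal density matrix of a TG gas in any confinement has an exact Matsubara expansion, dominated at large distance by one positive determinant. On the lattice this gives the best possible potential-independent decay rate. It also shows that Lévy scaling, in the sense of Eq. (3), fails in the harmonic trap for which it was proposed.

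This does not contradict the quality of the fits in Ref. [17]. They cover a finite momentum window, include the Wannier envelope, and are insensitive to the small high harmonics of $\tilde n$. The fitted $\alpha$ is an effective shape parameter.

Our proofs use the hard-core limit, and the optimal bound is proved only on the lattice. We leave open whether the flat potential is also optimal at each prescribed filling.

## Appendix A: Grand-canonical formalism

### 1. The exact expansion

Put $U_{lk}=\psi_k(l)$. The $E_k$ are distinct because $h$ is tridiagonal with nonzero hopping. By the Cauchy–Binet formula, for any function $G$,

$$\det[G(h)]_I=\sum_KP_I(K)\prod_{k\in K}G(E_k).\tag{A1}$$

Equation (4) follows from Wick's theorem. It therefore also holds in each many-body eigenstate, with $t(E_k)$ replaced by $s_k=1-2n_k=\pm1$, where $n_k$ are the fermionic occupations. In such a state,

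$$\rho(x,y)=\frac{(-1)^r}2\sum_{|K'|=r}\det[U]_{I\setminus y,K'}\,\det[U]_{I\setminus x,K'}\prod_{l\in K'}s_l.\tag{A2}$$

Fix $K'$. Define a vector $\chi$ supported in $I$ by $\chi\cdot f=\det\big(f|_I,\,[U]_{I,K'}\big)$. Then

$$\chi_x\chi_y=(-1)^r\det[U]_{I\setminus y,K'}\det[U]_{I\setminus x,K'}.$$

Moreover $\chi\cdot\psi_k=0$ for $k\in K'$, and $(\chi\cdot\psi_k)^2=P_I(K'\cup k)$ for $k\notin K'$.

Let $Q(E)=\prod_{l\in K'}(E_l-E)$. Since $\chi\perp\ker Q(h)$, the equation $Q(h)\eta=\chi$ is solvable, and every solution satisfies

$$\chi\cdot\eta=\sum_{k\notin K'}\frac{P_I(K'\cup k)}{Q(E_k)}.$$

The matrix $Q(h)$ is banded, and its outermost nonzero entries are $Q(h)_{i,i\pm r}=J^r$. Row $i$ of the equation thus determines $\eta_{i-r}$ from $\chi_i$ and the components of $\eta$ further to the right. In particular, a kernel vector that vanishes on the last $r$ sites is zero. The kernel has dimension $r$, so we can choose $\eta$ to vanish on those sites.

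The rows $i>y$ then give $\eta_j=0$ for $j>x$, and row $y$ gives $J^r\eta_x=\chi_y$. Hence $\chi\cdot\eta=\chi_x\chi_y/J^r$. Inserting this in (A2) and writing $K=K'\cup k$, we obtain

$$\rho(x,y)=J^r\sum_KP_I(K)\,\Xi_K,\qquad \Xi_K=\frac12\sum_{k\in K}\ \prod_{l\in K\setminus k}\frac{s_l}{E_l-E_k}.\tag{A3}$$

The same proof works for bond-dependent hopping, with $J^r$ replaced by the product of the hoppings in $I$.

In the grand-canonical state the $s_l$ are independent, with means $t(E_l)$. Use the identities

$$\prod_{k\in K}\frac1{E_k-z}=\sum_{k\in K}\frac1{E_k-z}\prod_{l\in K\setminus k}\frac1{E_l-E_k},\qquad T\sum_m\frac1{E-i\omega_m}=\frac1{2t(E)},$$

the last sum being taken symmetrically. They give $\langle\Xi_K\rangle=T\sum_m\prod_{k\in K}\varphi_m(E_k)$. This proves (6) and, by (A1), Eq. (5).

### 2. The error bound

For $m\ne0$ write $|\varphi_m|=\varphi\theta_m$, with $\theta_m(E)=|E|/(E^2+\omega_m^2)^{1/2}$. By (A1),

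$$\big|\det[\varphi_m(h)]_I\big|\le\det[(\varphi\theta_m)(h)]_I .$$

Let $e_j$ be an orthonormal eigenbasis of $\Phi_I$, and write $\langle G\rangle_j=\langle e_j,G(h)e_j\rangle$. Hadamard's inequality bounds the last determinant by $\prod_j\langle\varphi\theta_m\rangle_j$. Since $\varphi$ decreases and $\theta_m$ increases with $|E|$, Chebyshev's integral inequality gives $\langle\varphi\theta_m\rangle_j\le\langle\varphi\rangle_j\langle\theta_m\rangle_j$.

Now $\prod_j\langle\varphi\rangle_j=\det\Phi_I$. Also, $\theta_m$ is concave and increasing in $E^2$, and $\sum_j\langle E^2\rangle_j={\rm Tr}[h^2]_I\le(r+1)M^2$. The arithmetic–geometric mean inequality and Jensen's inequality therefore give

$$\big|\det[\varphi_m(h)]_I\big|\le\theta_m(M)^{r+1}\det\Phi_I .\tag{A4}$$

Summing over $m\neq0$ proves (7). Its last inequality follows from $\theta_m(M)\le q$ and $\sum_{m\ne0}\theta_m(M)^2=\frac{\beta M}2\coth\frac{\beta M}2-1\le\frac{\beta M}2$.

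Finally,

$$\varphi(E)=4T\sum_{j\ge1}\frac1{E^2+\Omega_j^2},\qquad\Omega_j=(2j-1)\pi T,\tag{A5}$$

is decreasing and log-convex in $E^2$. Jensen's inequality gives $\prod_j\langle\varphi\rangle_j\ge\varphi(M)^{r+1}$, which proves (8).

All the bounds are uniform in $L$. The formulas pass to the infinite chain, since the matrix elements of $\varphi_m(h)$ converge and (A4) dominates the sum.

## Appendix B: Canonical formalism

The canonical state is the grand-canonical one conditioned on $\hat N=N$. Let $N_K=\sum_{k\in K}n_k$, and put $\Xi_K^{(j)}=\langle\Xi_K\,\mathbf 1_{N_K=j}\rangle$.

These numbers are nonnegative. Indeed, by the inverse spectral theorem for Jacobi matrices, there is a chain of $r+1$ sites with positive hoppings and spectrum $\{E_k\}_{k\in K}$. Apply (A3) to its two end sites. It shows that $\Xi_K^{(j)}$ is a positive multiple of ${\rm Tr}(b_{\rm first}^\dagger b_{\rm last}e^{-\beta H})$ in the $j$-particle sector. All matrices in this trace have nonnegative entries in the occupation basis.

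Let $\pi$ and $\pi_K$ be the distributions of $\hat N$ and $\hat N-N_K$. By independence,

$$\rho_N=J^r\sum_{K,j}P_I(K)\,\Xi_K^{(j)}\,\frac{\pi_K(N-j)}{\pi(N)}.$$

Thus $\rho_N/\rho$ is a weighted average of the ratios $\pi_K(N-j)/\pi(N)$.

Consider any sum $S$ of independent Bernoulli variables with mean $\bar S$ and variance $\sigma^2$. The local limit theorem [19] states that

$$\sigma\,{\rm Prob}(S=n)=(2\pi)^{-1/2}e^{-(n-\bar S)^2/2\sigma^2}+O(1/\sigma)$$

with an absolute constant. For $\pi_K$, the point $N-j$ lies within $r+1$ of the mean, and the variance lies within $(r+1)/4$ of $\sigma^2$. Every ratio is therefore $1+O(r^2/\sigma^2+1/\sigma)$, which is (9).

## Appendix C: Bound for all potentials

### 1. An extremal property of the flat band

Put $F=-\ln\varphi$. Then

$$\gamma(E)\equiv EF'(E)=1-\frac{\beta E}{\sinh\beta E}$$

increases from $0$ to $1$ with $|E|$. Let $\lambda_b$ be the arcsine probability measure on $[-b,b]$. By (10), $\int F\,d\lambda_{2J}=\ln J+1/\xi_*$. Since $2T\le1/\varphi\le2T+|E|$, we have $1\le c\le1+\beta J$.

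Let $\mathcal D$ be a compactly supported probability measure on the real line such that

$$\int\ln|\tau-E|\,d\mathcal D(E)\ge\ln J\quad\text{for all real }\tau.\tag{C1}$$

We claim that

$$\int F\,d\mathcal D\ge\int F\,d\lambda_{2J}.\tag{C2}$$

To see this, consider

$$G_b(E)=\int\ln|E-\tau|\,d\lambda_b(\tau)-\ln\frac b2 .$$

It vanishes for $|E|\le b$ and equals ${\rm arccosh}(|E|/b)$ otherwise. The function $\bar\gamma(b)=\int\gamma\,d\lambda_b$ is increasing. Abel inversion gives $\gamma(E)=\int_0^E E(E^2-b^2)^{-1/2}d\bar\gamma(b)$ for $E>0$, that is,

$$F(E)=F(0)+\int_0^\infty G_b(E)\,d\bar\gamma(b).$$

Such decompositions are familiar in weighted potential theory [20]. By (C1) and $G_b\ge0$,

$$\int G_b\,d\mathcal D\ge\max\{0,\ln(2J/b)\}=\int G_b\,d\lambda_{2J}.$$

Integrating against $d\bar\gamma\ge0$ proves (C2).

### 2. Bound on the zero-frequency minor

For every interval $S$ of $\ell\ge0$ sites we show that

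$$J^\ell\det\Phi_S\le2c^2e^{-\ell/\xi_*}.\tag{C3}$$

For $\ell\le2$ this follows from $\varphi\le\beta/2$. Otherwise, let $\Lambda$ be the interior of $S$, with $n=\ell-2$ sites. Let $Z=[h]_{\Lambda,S}$, with singular values $z_1\ge\dots\ge z_n$.

Extended by zero, $Z^{\sf T}Z\le h^2$. By (A5), $\varphi$ is an operator-decreasing function of $E^2$. Hence $\Phi_S\le\varphi\big((Z^{\sf T}Z)^{1/2}\big)$, and

$$\det\Phi_S\le(\beta/2)^2\exp\Big[-\sum_jF(z_j)\Big].\tag{C4}$$

Let $Y_\vartheta$ extend a vector on $\Lambda$ to $S$ periodically, with twist $e^{i\vartheta}$. Then $h_\vartheta=ZY_\vartheta$ is the Hermitian Hamiltonian of $\Lambda$ closed into a ring with flux $\vartheta$. The singular values $y_1\ge\dots\ge y_n$ of $Y_\vartheta$ are at least $1$, and their product is at most $2$.

Horn's inequality [21] states that the singular values of a product are log-majorized by the products of the ordered singular values. The function $F$ is increasing and convex in $\ln|E|$, with slope below $1$. Therefore

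$${\rm Tr}\,F(h_\vartheta)\le\sum_jF(z_jy_j)\le\sum_jF(z_j)+\ln2.\tag{C5}$$

Let $\mathcal D$ be the normalized eigenvalue distribution of $h_\vartheta$, averaged over $\vartheta$. For real $\tau$,

$$\det(\tau-h_\vartheta)=J^n\big[\Delta(\tau)\pm2\cos\vartheta\big],$$

with $\Delta$ real and independent of $\vartheta$. The average of $\ln|\Delta\pm2\cos\vartheta|$ is nonnegative, so $\mathcal D$ satisfies (C1). Averaging (C5) and using (C2) gives

$$\sum_jF(z_j)\ge n(\ln J+1/\xi_*)-\ln2 .$$

Together with (C4), this proves (C3).

### 3. Bounds on $\rho$ and $g$

The density of a sum of independent variables on a circle is at most the largest density of any one summand. Hence $W_K\le|E_j|/(1-e^{-\beta|E_j|})$ for each $j\in K$. This gives $\varphi(E_j)W_K\le1$, so

$$\langle\Xi_K\rangle\le\prod_{l\in K\setminus j}\varphi(E_l)\qquad\text{for each }j\in K.\tag{C6}$$

Average over $j$, and differentiate (A1) with $G=\varphi+\epsilon$ at $\epsilon=0$. This gives

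$$\rho(x,y)\le\frac{J^r}{r+1}\,{\rm Tr\,adj}\,\Phi_I=\frac{J^r}{r+1}\sum_{l\in I}\det\Phi_{I\setminus l}\le4c^4e^{-r/\xi_*}.\tag{C7}$$

In the last step we split $I\setminus l$ into two intervals, using Fischer's inequality, and applied (C3) to each. This proves (11).

To extract the density, let $n_F$ be the Fermi function and $E_*=Je^{1/\xi_*}=2cT$. Let $E_j$ be the lowest level in $K$.

If $E_j\le E_*+T$, then $1\le4e^{2c}n_F(E_j)$, and we may insert this factor in (C6).

Otherwise all levels in $K$ are positive. The density of $\sum_kX_k/E_k$ at $\tau\ge0$ is then at most $\big(\prod_kE_k\big)e^{-E_j\tau}\tau^r/r!$. Using $\tau^r/r!\le E_*^{-r}e^{E_*\tau}$ and summing over $\tau=\beta,2\beta,\dots$, we find

$$\langle\Xi_K\rangle\le\frac{E_*^{-r}}{e^{\beta(E_j-E_*)}-1}\le4e^{2c}n_F(E_j)\,E_*^{-r}.$$

In both cases,

$$\langle\Xi_K\rangle\le4e^{2c}\sum_{j\in K}n_F(E_j)\Big[\prod_{l\in K\setminus j}\varphi(E_l)+E_*^{-r}\Big].$$

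Let $N_I={\rm Tr}[n_F(h)]_I$ be the mean number of particles in $I$. Differentiating (A1) shows that the $P_I$-averages of the two sums are

$${\rm Tr}\big({\rm adj}\,\Phi_I\,[n_F(h)]_I\big)\le N_I\,{\rm Tr\,adj}\,\Phi_I\qquad\text{and}\qquad N_IE_*^{-r}.$$

With (C7), this gives $\rho(x,y)\le20c^4e^{2c}(r+1)N_I\,e^{-r/\xi_*}$. Since $\sum_xN_I\le(r+1)N$, Eq. (12) follows.

## Appendix D: Harmonic confinement

### 1. Shape of $\kappa$

The function $\kappa$ is smooth and even. Let $D(E)$ be the density of $\lambda_{2J}$. For $u>0$,

$$\kappa'(u)=\int_0^\infty\gamma(s)\,\big[D(u-s)-D(u+s)\big]\frac{ds}{s}.$$

For $u\ge2J$ this is positive.

For $0<u<2J$, the bracket changes sign once, from negative to positive, at $s=2J-u$. Its integral against $ds/s$ vanishes, because the Hilbert transform of $D$ is zero inside the band. We may therefore replace $\gamma(s)$ by $\gamma(s)-\gamma(2J-u)$. The integrand becomes nonnegative, so $\kappa'(u)>0$.

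For small $u$, the range $J/2<s<J$ alone contributes at least a positive constant times $u$. Hence $\kappa''(0)>0$.

### 2. Summation over the trap

The ordered $E_k$ lie within $2J$ of the ordered $u_l$. This shows that $N$ and $\sigma^2$ are of order $R$. By (9), it suffices to treat the grand-canonical ensemble.

Fix a large constant $a$, and first take $|x|\le aR$. Let $h'$ have the constant potential $u_x$. For $l'\in I$ and $r\le R$,

$$|u_l-u_x|\le C\,\frac rR\,(1+|l-l'|)^2 .$$

The kernel of $(h'-i\Omega_j)^{-1}$ is bounded by $\Omega_j^{-1}e^{-\delta|l-l'|}$, with $\delta={\rm arcsinh}(\pi T/2J)$. The resolvent identity and (A5) then give $\|\Phi_I-[\varphi(h')]_I\|=O(r/R)$.

The matrix $[\varphi(h')]_I$ is bounded below by a positive constant. The two determinants therefore agree up to a factor $1+O(r^2/R)$. We now apply (7) and the strong Szegő theorem [22], which is uniform over our compact family of positive analytic symbols:

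$$\rho(x,x+r)=\frac TJ\,e^{B(u_x)-(r+1)\kappa(u_x)}\,[1+o(1)].\tag{D1}$$

Next take $|x|>aR$. The spectral measure of site $l$ has mean $u_l$ and variance $2J^2$. Chebyshev's inequality gives

$$\varphi(h)_{ll}\le\frac2{u_l}+\frac{4\beta J^2}{u_l^2}\le\frac3{u_l}\qquad(u_l\ge4\beta J^2).$$

By (C7) and Hadamard's inequality, $\rho(x,x+r)\le(3J/\min_Iu_l)^r$. For large $a$, these sites contribute at most $CR\,e^{-2r\kappa(u_*)}$ in total, which is negligible.

Summing (D1) gives, with relative error $o(1)$,

$$\frac{TR}{J}\int_{-a}^a e^{B(Js^2-\mu)-(r+1)\kappa(Js^2-\mu)}\,ds .$$

Near its minima, $\kappa(Js^2-\mu)-\kappa(u_*)$ behaves as follows.

* For $\mu<0$, as $J\kappa'(u_*)s^2$.
* For $\mu=0$, as $J^2\kappa''(0)s^4/2$.
* For $\mu>0$, as $2J\mu\,\kappa''(0)\big(s\mp\sqrt{\mu/J}\big)^2$, at two points.

Laplace's method yields (13) and (14).

## Appendix E: Hard-core bosons in the continuum

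### 1. The exact expansion

Let $\mathbf 1_-$, $\mathbf 1_I$ and $\mathbf 1_+$ be the indicators of $(0,x)$, $I$ and $(y,L)$. Put

$$\mathcal N=2n_F(h)=1-t(h),\qquad \Delta=\det(1-\mathcal N\mathbf 1_I),\qquad Y=(1-\mathcal N\mathbf 1_I)^{-1}\mathcal N .$$

The kernel $Y$ is symmetric, and Lenard's formula [5,7] reads $2\rho(x,y)=\Delta\,Y(x,y)$.

Write $G_z=(h-z)^{-1}$. We first assume that $\Delta\ne0$, that $G_0$ exists, and that $G_0(x,y)\ne0$. This excludes a discrete set of $\mu$. These values are recovered by continuity, since (16) dominates the series.

Let $f_x=Y(\cdot,x)$ and $f_y=Y(\cdot,y)$, and put $n_B=(e^{\beta h}-1)^{-1}=\mathcal N/2t(h)$. From $Y=\mathcal N(1+\mathbf 1_IY)$ we get

$$f_x=2n_B(\delta_x-\mathbf 1_-f_x-\mathbf 1_+f_x),\tag{E1}$$

and likewise for $f_y$. For a symmetric kernel $X$ define, with bilinear brackets,

$$\mathcal L(X)=\langle\delta_x-\mathbf 1_-f_x,\ X(\delta_y-\mathbf 1_+f_y)\rangle-\langle\mathbf 1_-f_y,\ X\mathbf 1_+f_x\rangle .$$

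Using (E1) first for $f_y$ and then for $f_x$ gives $2\mathcal L(n_B)=f_y(x)$. Hence $\rho(x,y)=\Delta\,\mathcal L(n_B)$.

The functional $\mathcal L$ involves $X(s,s')$ only for $s\le x<y\le s'$. In that region,

$$n_B(s,s')=T\sum_mG_{i\omega_m}(s,s').$$

Indeed, the symmetric operator sums converge strongly to $n_B+\frac12$. The kernels converge uniformly there, because they are $O(e^{-{\rm const}\cdot r\sqrt{|\omega_m|}})$.

In the same region $G_z(s,s')=G_z(x,y)\,\phi_-(s)\,\phi_+(s')$. Here $\phi_\mp$ solve $(h-z)\phi=0$ on the two outer intervals, vanish at the walls, and equal $1$ at $x$ and $y$, respectively. We extend them by zero. Thus

$$\mathcal L(G_z)=G_z(x,y)\Big[(1-\langle f_x,\phi_-\rangle)(1-\langle f_y,\phi_+\rangle)-\langle f_y,\phi_-\rangle\langle f_x,\phi_+\rangle\Big].$$

The bracket is the determinant of a rank-two perturbation, so

$$\Delta\,\mathcal L(G_z)=G_z(x,y)\det(1-\mathcal N\mathcal E_z),\qquad \mathcal E_zf=\mathbf 1_If+f(x)\phi_-+f(y)\phi_+ .\tag{E2}$$

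The operator $\mathcal E_z$ is a bounded projection on $H_0^1$. Its kernel consists of the functions vanishing on $I$. Its range consists of the functions that solve $(h-z)f=0$ outside $I$. With $X=AG_z$, the projection $A^{1/2}\mathcal E_zA^{-1/2}$ therefore has kernel ${\rm ran}(1-P)$ and range $X\,{\rm ran}P$. It equals $XP(PXP)^{-1}P$, and hence

$$\det(1-\mathcal N\mathcal E_z)=\frac{\det_P[t(h)AG_z]}{\det_P[AG_z]}.\tag{E3}$$

The same representation gives

$$\frac d{dz}\ln{\det}_P[AG_z]={\rm Tr}\,\mathcal E_zG_z=\int_0^L\frac{G_z(x,s)\,G_z(s,y)}{G_z(x,y)}\,ds=\frac d{dz}\ln G_z(x,y).$$

The middle equality follows by factorizing $G_z$ on each of the three intervals. At $z=-a$ the determinant is $1$, so $\det_P[AG_z]=G_z(x,y)/A^{-1}(x,y)$. Combining this with (E2) and (E3) at $z=i\omega_m$ proves (15).

### 2. The error bound

The operators $A\varphi_m(h)$ and $A(\varphi\theta_m)(h)$ differ from the identity by trace-class operators. Applying Cauchy–Binet on increasing finite-dimensional subspaces of ${\rm ran}P$ gives

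$$\big|{\det}_P[A\varphi_m]\big|\le{\det}_P[A\varphi\theta_m].$$

Since $0\le A\varphi\theta_m\le A\varphi$, the ratio $\det_P[A\varphi\theta_m]/\det_P[A\varphi]$ can only increase when ${\rm ran}P$ is replaced by a subspace. This follows from the monotonicity of Schur complements.

Divide $I$ into $d$ equal cells. Let $\mathcal F$ be spanned by one arch of $\sin^2$ on each cell. Then $A^{-1/2}\mathcal F\subset{\rm ran}P$. On this subspace the ratio becomes the ratio of the determinants of $(\varphi\theta_m)(h)$ and $\varphi(h)$ compressed to $\mathcal F$.

For $f\in\mathcal F$ we have $\|f''\|=(4\pi^2/\sqrt3)(d/r)^2\|f\|$. Hence $\|hf\|\le M\|f\|$, with $M$ as in (16). The argument leading to (A4) bounds the ratio by $\theta_m(M)^d$, which proves (16).
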